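\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bc}{\mathbb C}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\newcommand{\eee}{\mathbb E}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\NN}{\mathcal N}
\newcommand{\Det}[1]{\ensuremath{(\mathrm{det}_{#1})}}
\newcommand{\Spn}[1]{\ensuremath{(\mathrm{sp}_{#1})}}
\newcommand{\Spw}{\ensuremath{(\mathrm{sp}'_2)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Clos}{Clos}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Connected components of moduli of degenerations of K\"ahlerian
K3 surfaces with finite symplectic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

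\begin{abstract}
A codimension one degeneration of K3 surfaces with a finite symplectic
group is determined up to deformation by its full symplectic group and its
Dynkin diagram, with exactly three exceptions. In arbitrary codimension,
a degeneration whose lattice $S$ has rank at most $18$ is determined by
$S$ with its group action, and also by combinatorial data of the quotient
surface. This fails in the only remaining rank, $19$.
\end{abstract}

\section{Introduction}

The main theorem of Nikulin's paper \cite{N2} says that the group and the
Dynkin diagram of a degeneration of codimension one determine its Picard
lattice $S$, with two exceptions. We prove that they determine the
embedding of $S$ into the K3 lattice, and hence the connected component
of moduli, with three exceptions. See Theorem \ref{th:one}. This gives
the numbers $M_w$ of weak connected components which were left open in
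\cite[Sect.~7]{N2}.

In higher codimension, types and genera of the lattices $S$ are tabulated
for many groups in \cite{N3}, \cite{N4}, \cite{N5}. Theorem \ref{th:all}
describes the connected components for all groups and all codimensions
when $\rk S\le 18$. Its case of codimension zero goes back to K.~Hashimoto
\cite{H}. For the trivial group it concerns K3 surfaces with Du Val
singularities. Their existence is studied in \cite{Sh1} and \cite{GPP},
and the latter paper notes that uniqueness of the embedding is not known
a priori.

We use the method of R.~Miranda and D.R.~Morrison \cite{MM}. The idea of
removing its obstruction by symmetries of Dynkin diagrams appears, for
polarized and elliptic K3 surfaces, in \cite{AD} and \cite{Sh2}. Passing
to the quotient surface follows \cite{N0}, \cite{X}, \cite{W}. We quote
computer-assisted results from \cite{N2}, \cite{H} and from G.~H\"ohn and
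G.~Mason \cite{HM}. No further machine calculation is needed.

\section{Degenerations, their equivalence, and the main classification
theorems}
\label{sec:main}

Let $X$ be a K\"ahlerian K3 surface and $L=H^2(X,\bz)\cong L_{K3}$. For a
finite symplectic automorphism group $G$ of $X$, put $F=L^G$ and
$S_G=F^\perp$. A {\it degeneration} is a triple $(X,G,P)$, where $P$ is a
$G$-invariant set of non-singular rational curves such that the primitive
sublattice
$$
S=[S_G,P]_{pr}\subset L
$$
generated by $S_G$ and $P$ is negative definite. Its {\it codimension} is
the number $t=\rk S-\rk S_G$ of orbits in $P$. We put $T=S^\perp$ and
$n=\rk T=22-\rk S$. The signature of $T$ is $(3,n-3)$.

Recall that an effective divisor whose class is a rational combination of
the curves of a negative definite configuration is supported on that
configuration. Applied to $\sum_{g\in G} g(\delta)$ for an effective root
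$\delta\in S$, this shows that $P$ is a basis of the root system of $S$.
The group $\Clos(G)$ of all isometries of $L$ which are trivial on $F$
also acts symplectically on $X$. It has the same orbits on $P$ as $G$.

Two degenerations are {\it equivalent} if some isometry $L\to L'$ takes
$G$ to $G'$ and $P$ to $P'$. It is enough to find an isometry $f$ taking
$(S,G)$ to $(S',G')$, since the unique element of the Weyl group of $S'$
which takes $f(P)$ to $P'$ commutes with $G'$.

Let $w_0$ be the element of the Weyl group with $w_0(P)=-P$. After
composing with $-w_0$ if necessary, an equivalence preserves the natural
orientations of positive $3$-spaces. By the Global Torelli Theorem and
surjectivity of the period map, it is then induced by a deformation
preserving the group and the curves; see \cite[Sect.~6]{N2}, \cite{N0},
\cite{W}. Thus equivalence classes are connected components of moduli.
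When $G$ is the full symplectic group of a general member, they are the
weak connected components of \cite{N2}.

\begin{theorem}\label{th:one}
Consider degenerations of codimension one with $G=\Clos(G)$. Those with a
given abstract group $G$ and a given Dynkin diagram of $P$ form one
equivalence class, except for the types
$$
(D_8,\,2\aaa_1),\qquad (\SSS_4,\,6\aaa_1),\qquad (\AAA_5,\,10\aaa_1).
$$
Each of these types has exactly two classes. They are distinguished by
$S$ in the first two cases and by $T$ in the third.
\end{theorem}

Let $\overline X$ be the contraction of $P$. The minimal resolution $Y$
of $X/G$ is a K3 surface, and it is also the minimal resolution of
$\overline X/G$. Let $E\subset R\subset H^2(Y,\bz)$ be the root lattices
generated by the curves contracted in $X/G$ and in $\overline X/G$
respectively. Let $\overline R$ be the primitive closure of $R$, and put
$C=\overline R/R\subset R^\ast/R$. The {\it quotient type} of the
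degeneration consists of the Dynkin diagram of $R$, the subdiagram of
$E$, and the subgroup $C$.

\begin{theorem}\label{th:all}
Let $(X,G,P)$ and $(X',G',P')$ be degenerations, with arbitrary groups
and of arbitrary codimension, and let $\rk S\le 18$. The following are
equivalent:

(i) the degenerations are equivalent;

(ii) there is an isometry $S\to S'$ taking $G$ to $G'$;

(iii) the quotient types are isomorphic.
\end{theorem}

In particular, such a lattice $S$ has only one primitive embedding into
$L_{K3}$ up to $O(S)$ and $O(L_{K3})$, and $T$ is unique in its genus.
So $M_w=1$ for every lattice of rank at most $18$ in the tables of
\cite{N2}--\cite{N5}.

The bound $18$ is sharp, even if $T$ is added to the invariants.

\begin{proposition}\label{pr:sharp}
There are two non-equivalent degenerations with trivial group, with
$S\cong 2\aaa_6\oplus\aaa_4\oplus\aaa_2\oplus\aaa_1$, and with
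isomorphic lattices $T$.
\end{proposition}

We do not enumerate the components with $\rk S=19$ and $t\ge 2$.

\section{Discriminant forms and spinor norms technique}

Root lattices are negative definite, and $M(\lambda)$ is $M$ with its
form multiplied by $\lambda$. For an even lattice $M$ we write
$M_p=M\otimes\bz_p$, $A_M=M^\ast/M$, and $q_M$ for the discriminant form.
The image of $O(M)$ in $O(q_M)$ is $\overline{O(M)}$. We put
$d_p(M)=v_p(|A_M|)$. For a prime power $m$, let $l_m(M)$ be the number of
cyclic summands of order divisible by $m$ in the primary decomposition of
$A_M$. This number does not increase when a group is replaced by a
subquotient.

We recall from \cite{N1} that the signature and $q_M$ determine the genus
of $M$, and that $O(M_p)\to O(q_{M_p})$ is surjective. Primitive
embeddings of $M$ into even unimodular lattices with complement $M'$ are
given by isomorphisms $q_M\cong -q_{M'}$.

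In this section $S\subset L$ is any negative definite primitive
sublattice, $T=S^\perp$, $n=\rk T$ and $V=T\otimes\bq$. Let
$O(\widehat V)$ be the orthogonal group of $V$ over the finite ad\`eles,
and $O(\widehat T)=\prod_pO(T_p)$. For a subgroup $\NN\subset O(S)$ put
$$
K=K(\NN)=\{g\in O(\widehat T)\ |\ \text{there is }\phi\in\NN
\text{ with }\phi\oplus g_p\in O(L_p)\text{ for all }p\}.
$$
Let $K_p=K\cap O(T_p)$. It contains the kernel of
$O(T_p)\to O(q_{T_p})$. Hence $K$ is open and contains $\prod_pK_p$.

\begin{lemma}\label{le:cosets}
Primitive embeddings of $S$ into $L_{K3}$, up to $\NN$ and $O(L_{K3})$,
correspond bijectively to $O(V)\backslash O(\widehat V)/K$. Those with
complement isomorphic to $T$ correspond to
$O(T)\backslash O(\widehat T)/K$.
\end{lemma}

\begin{proof}
Assign to $g$ the even unimodular lattice $L^g\supset S$ with
localizations $(1\oplus g_p)L_p$. The complement of $S$ in it is $gT$. By
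the facts just recalled, every embedding arises in this way. An isometry
$L^g\to L^{g'}$ which restricts to $\phi\in\NN$ has the form
$\phi\oplus\gamma$ with $\gamma\in O(V)$. For a given $\gamma$, such a
$\phi$ exists exactly when $g'^{-1}\gamma g\in K$.
\end{proof}

We consider the following conditions on $K$.

\smallskip
\Det{p}: $K_p$ contains an element of determinant $-1$.

\Spn{p}: every $p$-adic unit is the spinor norm of a rotation in $K_p$.

\Spw: the unit $5$ is the spinor norm of a rotation in $K_2$.
\smallskip

The next two statements are special cases of the theory of \cite{MM}.
We prove them in the form which we need.

\begin{proposition}\label{pr:crit}
Let $n\ge4$. Assume that \Spw\ holds, that \Det{p} fails for at most one
prime, and that \Spn{p} fails for at most one prime, the latter belonging
to $\{2,3,7\}$. Then $O(\widehat V)=O(V)K$.
\end{proposition}

\begin{proof}
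Let $g\in O(\widehat V)$. Multiplying by an element of $O(V)$, we make
$\det g_p=1$ at the prime where \Det{p} fails. Multiplying by an element
of $\prod K_p$, we do the same at all other primes.

Since $V$ is indefinite, every non-zero rational number is the spinor
norm of a rotation of $V$ \cite[101:8]{OM}. So we can make the spinor
norms of all $g_p$ units, and we can still change all their signs
simultaneously. At the prime where \Spn{p} fails, we use this sign to
make the spinor norm a square if $p=3,7$, and congruent to $1$ modulo $4$
if $p=2$. A rotation from $\prod K_p$ now makes all spinor norms trivial.
Strong approximation \cite[104:4]{OM} gives $g\in O(V)K$.
\end{proof}

\begin{lemma}\label{le:local}
Write $l_m=l_m(T)$.

(a) For odd $p$, \Det{p} holds if $l_p\le n-1$, and \Spn{p} holds if
$l_p\le n-2$.

(b) \Det{2} holds if $T_2$ has a vector with $x^2\equiv2\pmod 4$, in
particular if $l_2<n$. If \Spn{2} fails, then $l_2=n$ and $l_4\ge n-2$,
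so that $d_2(T)\ge 2n-2$.

(c) If \Spw\ fails, then $l_2=n$, $l_4\ge n-1$ and $l_8\ge n-2$, so that
$d_2(T)\ge3n-3$. Moreover, $T_2$ has no sublattice
$\langle2a\rangle\oplus\langle8c\rangle$ with $a,c$ odd.

(d) Let $p$ be odd. Suppose that some $\phi\in\NN$ acts on $A_S$ as the
reflection in an element $x$ of order $p$ with
$x\cdot x\equiv c/p\not\equiv 0\pmod\bz$. Then $K_p$ contains the
reflection in a vector $y$ with $y^2\equiv -pc\pmod{p^2}$.
\end{lemma}

\begin{proof}
If $x\in T_p$ and $x^2/2$ is a unit, then the reflection $s_x$ is trivial
on $A_{T_p}$, so $s_x\in K_p$. For odd $p$, a unimodular binary lattice
represents all units. This gives (a) and the first part of (b).

An even unimodular binary $\bz_2$-lattice $B$ is the ring
$\bz_2\times\bz_2$ or $\bz_2[\zeta_3]$ with $x^2=2x\bar x$. For a unit
$\lambda\equiv1\pmod{2^j}$, multiplication by $\lambda/\bar\lambda$ is a
rotation of $B(2^j)$ which is trivial on the discriminant group. Its
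spinor norm $\lambda\bar\lambda$ can be any unit congruent to $1$ modulo
$2^j$. So an orthogonal summand $B$ or $B(2)$ of $T_2$ gives \Spn{2}, and
a summand $B(4)$ gives \Spw. A non-zero unimodular $\bz_2$-lattice has a
summand $B$ unless it is diagonal of rank at most $2$. This proves (b).

Suppose that \Spw\ fails. Then $x^2/2$ cannot take two odd values which
differ by $4$ modulo $8$, since their product is $5$ modulo $8$. This
excludes $\langle2a\rangle\oplus\langle8c\rangle$, and hence
$\langle2a\rangle\oplus\langle2c\rangle$. It also excludes
$\langle2a\rangle\oplus\langle4b\rangle\oplus\langle4b'\rangle$ with
$a,b,b'$ odd: use the values $a$, $a+2b+2b'$ if $b\equiv b'\pmod4$, and
$a+2b$, $a+2b'$ otherwise. So $T_2$ has no unimodular Jordan component,
its component of scale $2$ has rank at most $1$, and those of scales $2$
and $4$ have total rank at most $2$. This is (c).

In (d), write the element of $A_T$ glued to $x$ as $y/p$ with $y\in T_p$.
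Then $s_y$ preserves $T_p$, and its action on $A_T$ matches that of
$\phi$ on $A_S$.
\end{proof}

\section{Quotient surfaces}

We return to a degeneration $(X,G,P)$. Pull-back identifies
$E^\perp\otimes\bq$ with $F\otimes\bq$ and $R^\perp\otimes\bq$ with
$T\otimes\bq$, multiplying the forms by $|G|$. In particular
$\rk R=22-n$. All roots of $\overline R$ lie in $R$, by the fact recalled
in Sect.~\ref{sec:main}. Therefore
\begin{equation}\label{eq:code}
|x^2|\ge4\quad\text{for all }x\in\overline R\setminus R.
\end{equation}
Let $\NN_Y\subset O(\overline R)$ be the group of symmetries of the
Dynkin diagram of $R$ which preserve $E$ and $C$.

\begin{proposition}\label{pr:quot}
If $n\ge4$, then the sublattice $\overline R\subset H^2(Y,\bz)$ and the
group $K(\NN_Y)$ satisfy the assumptions of Proposition \ref{pr:crit}.
\end{proposition}

\begin{proof}
Put $l_m=l_m(\overline R)=l_m(R^\perp)$. We have $l_m\le l_m(R)$ and
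$|A_R|=|A_{\overline R}|\,|C|^2$.

\smallskip
{\it Step 1. Let $p\in\{3,5\}$ and $p\nmid|C|$. If $R$ has a component
$\aaa_{p-1}$, then \Det{p} holds. If in addition $R$ has two more
components $\aaa_{p-1}$, or a component $\aaa_{2p-1}$, or (for $p=3$) a
component $\eee_6$, then \Spn{p} holds.}

A component of $R$ corresponds to a germ $\bc^2/H$ of $\overline X/G$,
covered by a germ $\bc^2/H_0$ of $\overline X$ with $H_0$ normal in $H$.
For the listed components $H$ is cyclic or binary tetrahedral, so $H_0$
is characteristic. The flip of the diagram is induced by an element of
the normalizer of $H$ in $SL_2(\bc)$. This element normalizes $H_0$, so
it acts on the corresponding part of $X/G$. Thus the flip preserves $E$.
For $\aaa_{p-1}$ we have $H_0=1$ or $H_0=H$, so all or none of its curves
are in $E$. Among three such components, two can therefore be exchanged
preserving $E$.

These symmetries are trivial on the prime-to-$p$ part of $A_R$, so they
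preserve $C$. They act on $A_{\overline R}$ as reflections. In the
notation of Lemma \ref{le:local}(d), we can take $c=1$ for the flip of
$\aaa_{p-1}$, and $c=2$ for the exchange and for the flips of
$\aaa_{2p-1}$ and $\eee_6$. Since $2$ is not a square modulo $p$, the
claim follows.

\smallskip
{\it Step 2. \Spw\ holds.} Otherwise $l_8(R)\ge n-2$, so
$7(n-2)\le22-n$ and $n=4$. Then $l_8(R)\ge2$, $l_4(R)\ge3$ and
$l_2(R)\ge4$ force $R=2\aaa_7\oplus\aaa_3\oplus\aaa_1$. As
$d_2(\overline R)\ge9=d_2(R)$, we get $\overline R=R$. The $2$-adic
Jordan components of $R^\perp$ of scales $2$ and $8$ are then odd,
contrary to Lemma \ref{le:local}(c).

\smallskip
{\it Step 3. Primes $p\ge5$.} Suppose that $l_p\ge n-1$. Then $R$ has at
least three components of the form $\aaa_{jp-1}$, so $p\le7$. If $p=7$,
then $R=3\aaa_6$, all conditions except possibly \Spn{7} hold, and we are
done. If $p=5$, then $d_5(R)\le4$, so $5\nmid|C|$. The components include
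$3\aaa_4$ or $\aaa_4\oplus\aaa_9$, and Step 1 gives \Det{5} and \Spn{5}.

It remains to show that neither condition fails at both $2$ and $3$. For
a root lattice $Q$ define $\delta(Q)$ by
\begin{equation}\label{eq:delta}
\rk Q=2d_3(Q)+l_2(Q)+2l_4(Q)+\delta(Q).
\end{equation}
The function $\delta$ is additive. It is $0$ for
$\aaa_1,\aaa_2,\aaa_3$, it is $2$ for $\aaa_5,\ddd_4,\ddd_5$, and it is
at least $4$ for all other irreducible $Q$.

\smallskip
{\it Step 4. \Spn{2} or \Spn{3} holds.} Otherwise $l_2=n$, $l_4\ge n-2$
and $l_3\ge n-1$. By \eqref{eq:delta},
$$
2d_3(R)+\delta(R)\le26-4n\le10.
$$
At least three components have determinant divisible by $3$. Such a
component contributes $2$, $4$, $6$ to the left side if it is $\aaa_2$,
$\aaa_5$, $\eee_6$ respectively, and at least $8$ otherwise. So only
these three types occur, and $\aaa_2$ does occur. If $3$ divides $|C|$,
then $d_3(R)\ge5$ and these components form $5\aaa_2$. Every class of
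order $3$ in $A_R$ then contains a vector with $|x^2|\le10/3$, contrary
to \eqref{eq:code}. So $3\nmid|C|$, and Step 1 gives \Spn{3}.

\smallskip
{\it Step 5. \Det{2} or \Det{3} holds.} Otherwise $l_2=l_3=n$. At least
four components have determinant divisible by $3$, so one of them is
$\aaa_2$. By Step 1, $3$ divides $|C|$, and hence $d_3(R)\ge6$. Now
\eqref{eq:delta} gives $l_2(R)+2l_4(R)+\delta(R)\le6$, while
$l_2(R)\ge4$. So the components of even determinant form one of
$$
j\aaa_1\ (4\le j\le6),\qquad \aaa_3\oplus3\aaa_1,\qquad
\aaa_5\oplus3\aaa_1,\qquad \ddd_4\oplus2\aaa_1.
$$
Every class of order $2$ in $A_R$ contains a vector with $|x^2|\le3$, so
$|C|$ is odd. Then $\aaa_1$ is an orthogonal summand of $\overline R$.
Hence $R^\perp$ has a vector with $x^2\equiv2\pmod4$, and \Det{2} holds.
\end{proof}

\section{A proof of Theorem \ref{th:all}}

Clearly (i) implies (ii). It implies (iii), since the quotient type is
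constant under deformation.

Assume (iii). By Lemma \ref{le:cosets} and Propositions \ref{pr:crit} and
\ref{pr:quot}, some isomorphism of the quotient types extends to an
isometry $h:H^2(Y,\bz)\to H^2(Y',\bz)$. The complex conjugate of
$(X',G',P')$ is equivalent to it by $-1$. Passing to the conjugate and
replacing $h$ by $-h$ if necessary, we can assume that $h$ preserves
orientations. Then $(Y,E\subset R)$ deforms to $(Y',E'\subset R')$.

Let $X^\circ\subset X$ be the complement of the finite set of points with
non-trivial stabilizer. It is the universal cover of the complement
$Y^\circ\subset Y$ of the curves of $E$, with deck group $G$. The set $P$
consists of the curves over the remaining curves of $R$. Contracting $E$
in our deformation gives a locally trivial family. Locally over the base,
we take the universal cover of its smooth locus and fill in the
punctures. This gives a deformation of $(X,G,P)$ to $(X',G',P')$, which
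proves (i).

\medskip

It remains to show that (ii) implies (i). From now on $\NN$ is the
normalizer of $G$ in $O(S)$, and $K=K(\NN)$. By Lemma \ref{le:cosets}, it
suffices to prove $O(\widehat V)=O(V)K$. We identify $O(q_F)$ with
$O(q_{S_G})$.

\begin{lemma}\label{le:lift}
Let $G$ be normal in $O(S_G)$. Let $\psi\in O(S^G\otimes\bq)$ and
$g\in O(\widehat V)$. Suppose that $\psi\oplus g_p\in O(F_p)$ for all
$p$, and that the induced element of $O(q_F)$ lies in
$\overline{O(S_G)}$. Then $g\in K$.
\end{lemma}

\begin{proof}
Lift this element to $\sigma\in O(S_G)$. Then
$\sigma\oplus\psi\oplus g_p$ preserves $L_p$ for every $p$. So
$\sigma\oplus\psi$ preserves $S$, and it normalizes $G$.
\end{proof}

The groups $\Clos(G)$ with $\rk S_G\le17$ are listed in Table
\ref{t:groups}; see \cite{H}, \cite[Table 1]{N2}, \cite[Table 1]{HM}.
There $2^6,4^2$ means $(\bz/2)^6\oplus(\bz/4)^2$, and so on. There are
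eleven further groups with $\rk S_G=18$. The lattices $S_G(-1)$ are
coinvariant sublattices of the Leech lattice, and the index
$$
i_G=[O(q_{S_G}):\overline{O(S_G)}]
$$
is calculated in \cite[Table 1]{HM}. We need the following values:

\begin{itemize}
\item $i_G=1$ for class I and for $D_{12}$ (nos.~2, 4, 7, 9, 18, 20, 31
of \cite{HM});
\item for $\rk S_G=18$ we have $i_G=1$ (nos.~37--39, 43, 44, 46, 52, 53,
55), except that $i_G=3$ for $C_2\times\SSS_4$ and $\SSS_{3,3}$
(nos.~45, 47).
\end{itemize}

\begin{table}[ht]
\centering
\caption{Groups $\Clos(G)$ with $\rk S_G\le17$.}
\label{t:groups}
\smallskip
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
class I&$\rk S_G$&class II&$\rk S_G$&$A_F$&class III&$\rk S_G$&$A_F$\\
\hline\hline
$C_1$&0&$C_2^2$&12&$2^6,4^2$&$\AAA_4$&16&$2^2,4^2,3^2$\\
$C_2$&8&$C_2^3$&14&$2^6,4^2$&$D_{12}$&16&$2^4,3^4$\\
$C_3$&12&$D_8$&15&$4^5$&$\AAA_{3,3}$&16&$3^4,9$\\
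$C_4$&14&$C_2^4$&15&$2^6,8$&$\SSS_4$&17&$4^3,3^2$\\
$D_6$&14&$C_2\times D_8$&16&$2^2,4^4$&$2^4C_3$&17&$2^4,8,3$\\
$D_{10}$&16&$2^4C_2$&17&$2^2,4^2,8$&&&\\
$Q_8$&17&$Q_8*Q_8$&17&$4^5$&&&\\
\hline
\end{tabular}
\end{table}

The group $\Clos(G)$ is the kernel of $O(S_G)\to O(q_{S_G})$. In class I
and for $D_{12}$, its only proper subgroups with the same $S_G$ are
$C_5\subset D_{10}$ and $C_6\subset D_{12}$, which are characteristic. So
in these cases $G$ is normal in $O(S_G)$.

\medskip
{\bf Rank $18$.} If $\rk S_G=18$, then $P$ is empty. By the Main Theorem
of \cite{H}, an abstract group has only one symplectic action on $L_{K3}$
up to conjugacy, unless it is $Q_8$, $T_{24}$, $\SSS_5$, $L_2(7)$ or
$\AAA_6$. For these five groups $\rk S_G$ is $17$ or $19$. So (i) holds.

\medskip
{\bf Class I.} The Sylow subgroups of $G$ are cyclic or quaternion, so
$H^3(G,\bz)=0$. Since $X^\circ$ is simply connected, the Cartan--Leray
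spectral sequence shows that
$$
H^2(Y,\bz)/E=H^2(Y^\circ,\bz)\longrightarrow H^2(X^\circ,\bz)^G=F
$$
is surjective. So pull-back identifies $(E^\perp)^\ast$ with $F$. Let
$g\in K(\NN_Y)$, with corresponding $\phi\in\NN_Y$. Each
$\phi\oplus g_p$ preserves $(E^\perp)^\ast_p=F_p$, and Lemma
\ref{le:lift} gives $g\in K$. Thus $K\supset K(\NN_Y)$. Propositions
\ref{pr:crit} and \ref{pr:quot} give $O(\widehat V)=O(V)K$.

\medskip
{\bf Estimates for classes II and III.} Here we verify the assumptions of
Proposition \ref{pr:crit} directly. Divide the connected components of
$P$ into $G$-orbits $P_i$. Suppose that $P_i$ consists of $k$ components
of type $Q$ and contains $m$ orbits of curves. The numbers $m$ add up to
$t$.

Let $M_i\subset F$ be generated by the sums of these $m$ orbits. Let
$N_i\subset F^\ast$ be generated by their averages, which are the
projections of the curves to $F\otimes\bq$. Put $\nu_i=|\det N_i|$. These
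data depend only on $k$ and on the action of the stabilizer of a
component on its diagram. They are given in Table \ref{t:orbits}.

\begin{table}[ht]
\centering
\caption{Orbits of connected components of $P$.}
\label{t:orbits}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
$Q$&action&$M_i$&$k^m\nu_i$\\
\hline\hline
any, of rank $m$&trivial&$Q(k)$&$|\det Q|$\\
$\aaa_{2m-1}$, $m\ge2$&flip&$m\aaa_1(k)$&$2^{2-m}$\\
$\aaa_{2m}$&flip&$m\aaa_1(k)$&$2^{-m}$\\
$\ddd_{m+1}$, $m\ge3$&flip&$\ddd_m(k)$&$1$\\
$\eee_6$, $m=4$&flip&$\ddd_4(k)$&$1/4$\\
$\ddd_4$, $m=2$&$C_3$ or $\SSS_3$&$\aaa_2(k)$&$1/3$\\
\hline
\end{tabular}
\end{table}

We call the orbits of the first row {\it plain}. A plain orbit with $k=1$
is a single curve. Indeed, otherwise $\Clos(G)$ fixes a point and embeds
into $SL_2(\bc)$, whereas it contains $C_2^2$ or $C_3^2$.

The lattice $S_G\oplus\bigoplus M_i$ has finite index in $S$. Hence, for
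every prime power $u$,
\begin{equation}\label{eq:length}
l_u(T)\le l_u(F)+\sum_i l_u(M_i).
\end{equation}
Further, $T^\ast$ is the quotient of $F^\ast$ by the primitive closure of
$\bigoplus N_i$. If $\iota$ is the index of $\bigoplus N_i$ in this
closure, then
\begin{equation}\label{eq:det}
\iota^2|A_T|=|A_F|\prod_i\nu_i.
\end{equation}

\medskip
{\bf Class II.} Here $t\le6$, and $G$ is a $2$-group. Let $p$ be odd. By
\eqref{eq:length}, $l_p(T)$ is at most the number of plain orbits with
$p\mid\det Q$. So $l_p(T)\le2$, unless $p=3$ and $P$ consists of three
plain orbits of components $\aaa_2$. In that case $l_3(T)\le3$, and
$d_2(T)\le10-6$ by \eqref{eq:det}, so \Det{3} and \Spn{2} hold. In either
case it remains only to prove \Spw.

Put $\varepsilon_i=v_2(\nu_i)+l_8(M_i)$, and suppose that $P_i$ is not a
single curve. We claim that $\varepsilon_i\le0$. We also claim that
$\varepsilon_i=0<l_8(M_i)$ only for the plain orbits $4\aaa_1$ and
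$2\aaa_3$, which have $l_8(M_i)=1$. Indeed, for a plain orbit we have
$\varepsilon_i=d_2(Q)+l_4(Q)-m$ if $k=2$, and
$\varepsilon_i\le d_2(Q)-(v_2(k)-1)m$ if $k\ge4$. For the other rows,
$v_2(\nu_i)\le0=l_8(M_i)$ if $k=1$, and $\varepsilon_i<0$ if $k\ge2$.

Let $s$ of the $P_i$ be single curves, and let $F^{(s)}$ be their
orthogonal complement in $F$. Table \ref{t:groups} gives
$d_2(F)+l_8(F)=10$. If $s\ge1$, then $\Clos(G)$ acts faithfully on a
rational curve $\alpha$, so it is $C_2^2$ or $D_8$. By
\cite[Sect.~4]{N2}, $[S_G,\alpha]_{pr}=S_G\oplus\langle-2\rangle$. So the
complement of $\alpha$ in $F$ has $d_2=11$, and its $l_2$ equals its
rank. All products in it are therefore even, and each further root splits
off. Thus $d_2(F^{(s)})=12-s$ and $l_8(F)=0$ for $s\ge1$.

Formula \eqref{eq:det} also holds with $F^{(s)}$ in place of $F$, with
the single curves omitted and with a possibly different integer $\iota$.
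Suppose that \Spw\ fails. Summing over the remaining orbits and using
Lemma \ref{le:local}(c), we get
$$
11\le4n-5\le d_2(T)+l_8(T)\le
d_2(F^{(s)})+l_8(F)+\sum\varepsilon_i\le11.
$$
So equality holds everywhere: $n=4$, $s=1$, all these $\varepsilon_i$
vanish, and $\sum l_8(M_i)=l_8(T)=2$. By Lemma \ref{le:local}(c) again,
$$
T_2=\langle2a\rangle\oplus\langle4b\rangle\oplus B(8)
$$
with $a,b$ odd and $B$ even unimodular of rank $2$. Exactly two orbits
are plain of type $4\aaa_1$ or $2\aaa_3$. Since $t\le6$ and $s=1$, one of
them is $4\aaa_1$. Remove it from $P$, and let $T'\supset T$ be the
lattice of the resulting degeneration. By \eqref{eq:length},
$l_8(T')\le1$.

The sum $v\in T'$ of the four removed curves satisfies $v^2=-8$ and
$v\cdot T'\subset4\bz$, and $T$ is its complement in $T'$. Since
$l_8(T)=2$, the lattice $T_2$ is not an orthogonal summand of $T'_2$.
Hence $T'_2$ is generated by $T_2$, $v$ and $z=(w+v)/2$, with
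$w\in T_2\setminus2T_2$. As $z^2$ is even, $8\mid w^2$. Changing $w$
modulo $2T_2$, we can assume that $w\in B(8)$, and then $16\mid w^2$.

Choose $w'\in B(8)$ with $w\cdot w'=8$. We have $w\cdot z=w^2/2$ and
$(w'+v)\cdot z=0$. So both $w$ and $w'+v$ have all their products with
$T'_2$ divisible by $8$. They are independent modulo $2T'_2$, because
$z,v,w'$ are part of a basis and $w=2z-v$. Thus $l_8(T')\ge2$, a
contradiction.

\medskip
{\bf Class III.} Here $t\le2$, and $t\le1$ for $\SSS_4$ and $2^4C_3$. For
$m\le2$, Table \ref{t:orbits} gives $v_p(\nu_i)\le0$ with two exceptions:
$v_2(\nu_i)=1$ for $k\aaa_1$ with $k$ odd, and $v_3(\nu_i)=1$ for a plain
orbit $k\aaa_2$ with $3\nmid k$. By \eqref{eq:det}, only $2$ and $3$ can
divide $|A_T|$, and $d_2(T)\le8$. So \Spw\ holds. We check that neither
\Det{p} nor \Spn{p} fails at both $2$ and $3$.

For $\AAA_{3,3}$ we have $d_2(T)\le2$, so both conditions hold at $2$.

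For $\AAA_4$, $\SSS_4$ and $2^4C_3$, both conditions hold at $3$ if
$d_3(T)\le2$. Otherwise the group is $\AAA_4$, and $P$ is a plain orbit
$k\aaa_2$ with $k$ even. Then $d_3(T)=3$ and $d_2(T)\le4$, so \Det{3} and
\Spn{2} hold.

Let the group be $D_{12}$. If \Spn{2} fails, then $d_2(T)\ge6$, so $P$
consists of two orbits $k\aaa_1$ with odd $k$. But then $l_4(T)=0$ by
\eqref{eq:length}, a contradiction. Suppose that \Det{2} and \Det{3} both
fail. Then $6^4=|A_F|$ divides $|A_T|$, so $\prod\nu_i$ is an integer.
This excludes a plain orbit $k\aaa_2$, since $k>1$. It then excludes the
last row of Table \ref{t:orbits} and all $k$ divisible by $3$. So
$\bigoplus M_i$ is unimodular at $3$, and $T_3$ is an orthogonal summand
of $F_3$. Lemma \ref{le:lift} gives $K_3=O(T_3)$, a contradiction.

Theorem \ref{th:all} is proved. \qed

\section{A proof of Theorem \ref{th:one}}

We use the following results of \cite[Theorems 1 and 4, Table 3]{N2}. The
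type of a degeneration of codimension one determines $S$, except for
$(D_8,2\aaa_1)$ and $(\SSS_4,6\aaa_1)$. Each of these has two lattices,
of rank $16$ and $18$ respectively. There are $32$ types with $\rk S=19$.
For each of them the genus of $T$ has one class, except for
$(\AAA_5,10\aaa_1)$, where it has two. We label groups by their numbers
{\bf n} in \cite{N2}.

In codimension one, $G=\Clos(G)$ consists of all isometries of $S$ which
preserve $P$ and are trivial on $A_S$. So $S$ determines $(S,G)$ up to
isomorphism, and Theorem \ref{th:all} settles all types with
$\rk S\le18$. Let $\rk S=19$. By Lemma \ref{le:cosets}, it remains to
prove that
\begin{equation}\label{eq:goal}
O(\widehat T)=O(T)K.
\end{equation}

The diagram of $P$ is $k\aaa_1$ or $k\aaa_2$. The sum $v$ of its curves
satisfies $v^2=-2k$ and $v\cdot F\subset|P|\,\bz$, and $T$ is the
complement of $v$ in $F$. So either $T$ is an orthogonal summand of $F$,
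or the diagram is $k\aaa_1$ and
\begin{equation}\label{eq:x}
F=(T\oplus\bz v)+\bz\,\frac{x+v}2,\qquad
x\in T\setminus2T,\qquad x^2\equiv2k\pmod8.
\end{equation}
Put $\xi=0$ in the first case and $\xi=x/2\in A_T$ in the second. The
stabilizer $K^0$ of $\xi$ in $O(\widehat T)$ consists of those $g$ for
which every $1\oplus g_p$ preserves $F_p$. So $K^0$ acts on the set
$$
\Omega=O(q_F)/\overline{O(S_G)},
$$
which has $i_G$ elements. By Lemma \ref{le:lift}, $K$ contains the
stabilizer in $K^0$ of the trivial coset $\omega_0$. Put
$\Gamma=O(T)\cap K^0$. Then \eqref{eq:goal} follows from the two
equalities of orbits
$$
\text{(A)}\quad O(T)\xi=O(\widehat T)\xi,\qquad\qquad
\text{(B)}\quad \Gamma\omega_0=K^0\omega_0.
$$

{\bf Proof of (A).} There is nothing to prove if $\xi=0$ or if the
$2$-part of $A_T$ is cyclic. This leaves the $21$ types of Table
\ref{t:xi}, with $T$ taken from \cite[Table 3]{N2}. There $e_1,e_2,e_3$
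is the given basis, $\langle a,b,c\rangle$ is a diagonal lattice, $r$ is
a minimal vector of the summand $\aaa_2(-j)$, and
$$
J=\begin{pmatrix}4&2\\2&6\end{pmatrix},\qquad
J'=\begin{pmatrix}8&2&4\\2&8&4\\4&4&8\end{pmatrix}.
$$
(The matrix $J'$ is obtained from that of \cite{N2} by replacing $e_3$
with $e_1+e_3$.)

Among the seven non-zero classes of $T/2T$, we take those with
$x^2\equiv2k\pmod8$ and list one from each $O(T)$-orbit. If there are
several orbits, we also give the set of squares modulo $32$ of the
vectors of $x+2T$. This set is invariant under $O(T_2)$, and in every
case it separates the orbits. This proves (A).

\begin{table}[ht]
\centering
\caption{Orbits of possible classes $x$ for the types $({\bf n},k\aaa_1)$.}
\label{t:xi}
\smallskip
\small
\begin{tabular}{|c|c|c|c|}
\hline
$({\bf n},k)$&$T$&$x$&squares modulo $32$\\
\hline\hline
$(26,8)$&$\langle2,4,16\rangle$&$e_3$&\\
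$(32,5)$&$\langle10\rangle\oplus J$&$e_1$&\\
$(46,9)$&$\langle2,6,6\rangle$&$e_1$&\\
$(48,3)$&$\langle6\rangle\oplus\aaa_2(-6)$&$e_1$&\\
$(48,9)$&$\langle6,6,6\rangle$&$e_1+e_2+e_3$&\\
$(51,2)$&$\langle4,12,12\rangle$&$e_1$; $e_2$; $e_1+e_2+e_3$&
$\{4,20\}$; $\{12,28\}$; $\{28\}$\\
$(51,4)$&$J'$&$e_1$; $e_3$&$\{0,8,16,24\}$; $\{8,24\}$\\
$(51,6)$&$\langle4\rangle\oplus\aaa_2(-4)$&$e_1$; $e_1+r$&
$\{4\}$; $\{12,28\}$\\
$(51,8)$&$\langle12\rangle\oplus\aaa_2(-2)$&$e_1+r$&\\
$(51,12)$, $(65,8)$&$\langle8\rangle\oplus\aaa_2(-2)$&$e_1$&\\
$(55,1)$&$\langle2\rangle\oplus\aaa_2(-10)$&$e_1$&\\
$(55,5)$&$\langle6\rangle\oplus J$&$e_1+e_2$&\\
$(55,15)$&$\langle2,2,10\rangle$&$e_1+e_2+e_3$&\\
$(56,8)$&$\langle4,4,8\rangle$&$e_3$; $e_1+e_2$; $e_1+e_2+e_3$&
$\{8,24\}$; $\{8\}$; $\{16\}$\\
$(56,16)$, $(65,12)$&$\langle4,4,4\rangle$&$e_1+e_2$&\\
$(61,3)$&$\langle6\rangle\oplus\aaa_2(-4)$&$e_1$; $e_1+r$&
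$\{6,22\}$; $\{14,30\}$\\
$(65,4)$&$\langle4,4,12\rangle$&$e_1+e_2$; $e_1+e_3$&
$\{8,24\}$; $\{0,16\}$\\
$(65,16)$&$\langle4\rangle\oplus\aaa_2(-2)$&$e_1+r$&\\
$(75,16)$&$\aaa_3(-2)$&a vector of square $8$&\\
\hline
\end{tabular}
\end{table}

\medskip
{\bf Proof of (B).} This is trivial if $i_G=1$. So let ${\bf n}=51$ or
${\bf n}=48$, where $|\Omega|=3$. Clearly (B) holds if $\Gamma$ is
transitive on $\Omega$.

It also holds if the reflection $s_v\in O(F)$ acts non-trivially on
$\Omega$. Indeed, $s_v$ is the restriction of $w_0\in O(L)$, so it fixes
$\omega_0$. Then $\omega_0$ is its only fixed point. As $K^0$ commutes
with $s_v$, it fixes $\omega_0$.

\smallskip
{\it The case ${\bf n}=51$, $G=C_2\times\SSS_4$.} Here $F$ has rank $4$
and $A_F$ has type $2^2,4^2,3^2$. The $2$-adic Jordan component of scale
$2$ is even, and that of scale $4$ is odd \cite[no.~45]{HM}. The group
$O(q_F)$ acts on
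$$
\overline F=F/(F\cap4F^\ast)\cong A_F[2]/(A_F[2]\cap2A_F)\cong(\bz/2)^2.
$$
The kernel of this action is a $2$-group. Indeed, an isometry of odd
order is trivial on the $3$-part of $A_F$, which is a quadratic plane
over $\mathbb F_3$. It is also trivial on $A_{F_2}/A_{F_2}[2]$, where it
preserves a non-degenerate non-alternating bilinear form. If it is
trivial on $\overline F$ as well, then it is trivial on $A_F/2A_F$, and
hence on $A_F$.

So a subgroup of index $3$ in $O(q_F)$ is a Sylow $2$-subgroup, and we
can identify $\Omega$ with $\overline F\setminus\{0\}$.

If $k=2$ or $6$, all products in $T$ are divisible by $4$. Then
$\bar v\ne0$, since otherwise $F_2=T_2\oplus\bz_2v$ and $\overline F=0$.
So $s_v$ is a non-trivial transvection of $\overline F$, and (B) holds.

If $k=4$, $8$ or $12$, then $T$ maps onto $\overline F$. All products in
$F$ are even, so $x\cdot T\subset4\bz$ in \eqref{eq:x}. At most one
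non-zero class of $T/2T$ has this property, so $\Gamma=O(T)$. For
$k=8,12$, the automorphisms of $\aaa_2(-2)$ are transitive on $\Omega$.
For $k=4$, the group $K^0$ fixes $\bar e_1+\bar e_2$, the only point of
$\Omega$ whose representatives have square $4$ modulo $8$. The other two
points are exchanged by the isometry $e_1\leftrightarrow e_2$ of $T$. So
(B) holds.

\smallskip
{\it The case ${\bf n}=48$, $G=\SSS_{3,3}$.} Here $k\in\{3,6,9\}$, and
$\Gamma=O(T)$ by the proof of (A). For $k=6$,
$$
T=\begin{pmatrix}6&0&3\\0&6&3\\3&3&12\end{pmatrix}.
$$
The group $A_F$ has type $2^2,3^3,9$, and $O(q_{F_2})=\SSS_3$
\cite[no.~47]{HM}. The space $\overline F=F/(F\cap9F^\ast)$ with the form
$y^2/3$ is non-degenerate of dimension $3$ over $\mathbb F_3$. The case
$k=9$ shows that it has an orthogonal basis $f_1,f_2,f_3$ with
$f_i^2=-1$. The $\pm f_i$ are its only vectors of square $-1$. So
$O(\overline F)\cong\SSS_4\times C_2$ is the group of signed
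permutations.

Write $A_{F_3}=\overline F\oplus(\bz/9)w$. The group $O(q_{F_3})$ maps
onto $O(\overline F)\times\{\pm1\}$, where the sign is its action on
$3w$. An element of the kernel is determined by the
$\overline F$-component of the image of $w$, and this component is
arbitrary. So the kernel is the irreducible $O(\overline F)$-module
$\overline F$ of order $27$, and it acts trivially on $\Omega$.

Thus $O(q_F)$ acts on $\Omega$ through $\SSS_3\times\SSS_4\times C_2^2$.
One of the first two factors has image $\SSS_3$. The other factors
centralize this image and so act trivially. Hence $\Omega$ is either the
set of non-zero elements of $A_{F_2}$ or the set of the three lines
$\mathbb F_3f_i$. We prove (B) for both.

Take the first set. For $k=3,9$, the lattice $T$ has an isometry of order
$3$ with coinvariant lattice $\aaa_2(-6)$. This lattice is an orthogonal
summand of $F$ over $\bz_2$, so the isometry is transitive on $\Omega$.
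For $k=6$, choose $y\in F_2^\ast$ with $y\cdot v=1$. Then
$s_v(y)-y=v/6\notin F_2$, so $s_v$ acts non-trivially.

Take the second set. For $k=9$, permutations of $e_1,e_2,e_3$ are
transitive on it. For $k=3$, we have $\bar v^2=1$, so
$\bar v=\pm f_i\pm f_j$ and $s_v$ acts non-trivially. For $k=6$, the
three lines are generated by $\bar v$, $\bar e_1$, $\bar e_2$. The first
is fixed by $K^0$, and the other two are exchanged by the isometry
$e_1\leftrightarrow e_2$ of $T$.

This proves (B), and with it Theorem \ref{th:one}. \qed

\section{A proof of Proposition \ref{pr:sharp}}

Let $S=2\aaa_6\oplus\aaa_4\oplus\aaa_2\oplus\aaa_1$ and
$$
T=\langle2\rangle\oplus\begin{pmatrix}28&7\\7&28\end{pmatrix},
$$
with basis $e_1,e_2,e_3$. Put $y=e_2-e_3$ and $z=e_2+e_3$, so that
$y^2=42$ and $z^2=70$. The elements
$$
y/7,\quad 3z/7,\quad z/5,\quad y/3,\quad e_1/2
$$
are orthogonal generators of $A_T$. Their squares modulo $2$ are $6/7$,
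$6/7$, $4/5$, $2/3$, $1/2$. Sending them to the standard generators of
$A_S$ identifies $q_T$ with $-q_S$.

The $7$-part is an anisotropic plane, whose orthogonal group is dihedral
of order $16$. So $O(q_S)$ has order $64$. The subgroup $\overline{O(S)}$
is generated by sign changes of the generators and the exchange of the
first two, and has order $32$. The group $O(T)$ is generated by the
reflections in $e_1$, $y$ and $z$, which act on the generators by sign
changes. Hence $\overline{O(T)}\subset\overline{O(S)}$, and
$\overline{O(T)}\backslash O(q_S)/\overline{O(S)}$ has two elements.

So $S$ has two non-equivalent primitive embeddings into $L_{K3}$ with
complement $T$. By surjectivity of the period map, each is the embedding
of the Picard lattice of a K3 surface. These surfaces, with all their
rational curves, are the required degenerations. \qed

\end{document}
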